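\documentclass[conference]{IEEEtran}
\title{Finite Complete Graphical Calculi for Generalized Relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath, amsthm, amsfonts, amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\define}[1]{{\bf #1}}
\newcommand{\Rel}{\mathbf{Rel}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\alg}{\mathbf{A}}
\newcommand{\str}{\mathbb{A}}
\newcommand{\thy}{\mathbb{T}}
\newcommand{\gen}[1]{\langle #1 \rangle}

\begin{document}

\maketitle

\begin{abstract}
Relations that respect algebraic structure, possibly with generalized truth values, are a rich source of hypergraph categories, and hence of models for process theories. To calculate in such a model we want a finite set of graphical equations from which all true equations follow. Calculi of this kind have so far been found one family of models at a time.

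We prove that the category of relations on every finite Mal'cev algebra has a finite complete calculus. This covers all finite groups, rings, modules and quasigroups, with arbitrary additional operations. The result persists in presheaf toposes over finite categories, and with truth values in any finite locale. For ordinary relations, the calculus can be computed from a finite set of generating relations. We also show that the hypotheses are exact. A locally finite variety and a finite affine quantale guarantee finite calculi if and only if the variety has a Mal'cev term and the quantale is a locale.
\end{abstract}

\section{Introduction}
A process theory pairs a language of string diagrams with a category in which the diagrams are interpreted~\cite{CK}. Marsden and Genovese~\cite{MG} gave a uniform recipe for the second ingredient. One chooses a topos, a quantale of truth values and an algebraic signature, and the relations respecting these choices form a hypergraph category. They contrast this with the syntactic approach through PROPs, which starts from generators and equations, and so is suited to applications whose equations are already understood.

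This leaves a gap between the two approaches. Having built a model, we would like to reason about it by rewriting diagrams, using finitely many rules, and without losing any true equation. Three small examples show what is at stake.

First, take the two element vector space. Its relations are the linear subspaces of~$\mathbb{F}_2^n \times \mathbb{F}_2^m$. They have a finite complete calculus, that of interacting Hopf algebras~\cite{BSZ, BE}. Addition is one of the generators, and completeness rests on matrix algebra.

Second, take a finite non-abelian group~$G$. Its relations are the subgroups of~$G^n \times G^m$. Multiplication is no longer a homomorphism, so its graph is not a morphism of the category. There is no Hopf algebra to draw and there are no matrices to reduce. It is not obvious that finitely many generators suffice, although this is known~\cite{AMM}. To our knowledge, the existence of a finite set of equations has not been established.

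Third, take the set~$\{0,1,2\}$ and the single generating relation~$|x-y| \leq 1$. It is respected by the lattice operations, and the category it generates looks simpler than either of the others. We will see that it has no finite complete calculus at all.

These examples raise the following questions:
\begin{itemize}
\item Which choices of algebraic structure guarantee a finite complete calculus?
\item Does the answer survive a change of topos or of truth values?
\item When a calculus exists, can it be found mechanically?
\end{itemize}
The answers are governed by the presence of a \emph{Mal'cev term}, a derived operation that behaves like~$xy^{-1}z$ in a group. Our contributions are as follows.
\begin{itemize}
\item In theorem~\ref{thm:main} we show that the relations on any finite Mal'cev algebra form a finitely presented PROP. The signature may be infinite, and the algebra need not have a finite basis of identities.
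\item In theorem~\ref{thm:algorithm} we give an algorithm that computes such a presentation from a finite set of generating relations.
\item In section~\ref{sec:models} we analyze all models of the axioms. Each of them is locally the dual of a finite projective algebra. This is the core of the completeness proof.
\item In section~\ref{sec:changing} we extend the main theorem to presheaf toposes, and to truth values in a finite locale.
\item In theorem~\ref{thm:dichotomy} we prove a converse. Among locally finite varieties and finite affine quantales, neither the condition on the algebra nor the condition on the truth values can be weakened.
\end{itemize}
Proofs are given in the appendix.

\subsection*{Related Work}
Complete calculi are known for several particular categories of relations, including linear relations~\cite{BSZ, BE}, affine relations~\cite{BPSZ} and multirelations on bits~\cite{Comfort}. Each proof uses special features of its model. There are also general completeness theorems for diagrams whose boxes are uninterpreted~\cite{Kissinger, GCQ}, and a general notion of relational theory~\cite{BPS}. These do not address whether a given concrete model has finitely many axioms.

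The closest earlier result is due to Aichinger, Mayr and McKenzie~\cite{AMM}, extending~\cite{Aichinger}. They proved that finite Mal'cev algebras, and more generally those with few subpowers, are finitely related. In our terms, their categories of relations are finitely \emph{generated}. We borrow their method of ordering words lexicographically and applying Higman's lemma, and section~\ref{sec:words} is a relative version of their argument. The same order on words appears in the Gr\"obner theory of Sam and Snowden~\cite{SS}. Finite \emph{presentation} is a strictly stronger property, as our third example has few subpowers. The size of definitions of relations is studied in~\cite{BK}, and refutations of Mal'cev constraint problems in general purpose proof systems are studied in~\cite{Gaysin}. We do not consider size here.

Two classical routes to an axiomatization are unavailable in our generality. Finite groups have finite bases of identities~\cite{OP}, but this fails as soon as a constant is added~\cite{Bryant}. Natural dualities do not exist for non-abelian nilpotent groups~\cite{QS}. Instead we adapt three standard tools: Buchberger's criterion for Gr\"obner bases~\cite{CLO}, Frattini covers from profinite group theory~\cite{FJ}, and the chase from database theory~\cite{BV}.

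\section{Mathematical Background}
We assume familiarity with symmetric monoidal categories and with the basic vocabulary of universal algebra.

\begin{definition}[Finite Presentation]
A \define{PROP} is a strict symmetric monoidal category whose objects are the natural numbers, with tensor given by addition. It is \define{finitely presented} if it is isomorphic to the PROP given by finitely many generating morphisms and finitely many equations.
\end{definition}
As for any algebraic structure, a finitely presented PROP has a finite presentation on each of its finite generating sets, and its retracts are finitely presented.

\begin{definition}[Network]
Let~$\Gamma$ be a set of \define{boxes}, each with an arity~$j \geq 0$. A \define{network} consists of a finite set of nodes and a finite multiset of \define{atoms}~$R(x_1,\dots,x_j)$, where~$R$ is a box and the~$x_i$ are nodes. An \define{interface} is a finite list of nodes, possibly with repetitions.
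\end{definition}
We use the following description of free hypergraph categories~\cite{BGKSZ}. Consider the PROP generated by the boxes~$R : j \to 0$ and a special commutative Frobenius algebra on the object~$1$. Its morphisms~$n \to m$ are the isomorphism classes of networks with interfaces of lengths~$n$ and~$m$, and they compose by gluing. Since wires can be bent, we merge the two interfaces into one.

To treat several toposes at once, we allow algebras to have several sorts. Little is lost by assuming a single sort on first reading. Fix a finite nonempty set~$C$ of sorts. A \define{sorted set} is a finite set with a map to~$C$. Maps preserve sorts, and products are formed sort by sort. Thus an element of a power~$A^I$ is a tuple of elements of one sort, tagged by that sort, and~$A^0 = C$.

A \define{finite algebra}~$\alg$ has a finite nonempty carrier~$A_c$ for each sort, and any number of finitary operations, possibly including constants. We write~$|A|$ for the total number of elements. We write~$R \leq \alg^I$ if~$R$ is a \define{subuniverse}, that is, closed under the operations. Subuniverses may be empty in some or all sorts. A \define{subpower} is an algebra isomorphic to a subuniverse of a finite power of~$\alg$. A \define{partial congruence} is a symmetric and transitive subuniverse of~$\alg^2$.

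\begin{definition}[Mal'cev Algebra]
An algebra is \define{Mal'cev} if on each sort it has a term operation~$m$ with
\begin{equation*}
m(x,y,y) = x = m(y,y,x)
\end{equation*}
\end{definition}
\begin{example}
Groups, rings, modules, quasigroups and Heyting algebras are Mal'cev. They remain so when further operations are added.
\end{example}

\begin{definition}[Relations on an Algebra]
The PROP~$\Rel(\alg)$ has the subuniverses of~$\alg^n \times \alg^m$ as morphisms~$n \to m$. Composition and tensor are those of relations, sort by sort.

Suppose that~$\alg$ has one sort and~$(Q,\otimes,k,\bigvee)$ is a commutative quantale. The PROP~$\Rel(\alg,Q)$ has as morphisms the functions~$R : A^n \times A^m \to Q$ such that
\begin{equation*}
R(a_1) \otimes \dots \otimes R(a_j) \leq R(\sigma(a_1,\dots,a_j))
\end{equation*}
for every basic operation~$\sigma$ and all tuples~$a_i$. The empty product is~$k$. Composition and tensor are those of matrices over~$Q$.
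\end{definition}
The second PROP is the full subcategory, on the powers of~$\alg$, of the category of algebraic~$Q$-relations of~\cite{MG}. For the Boolean quantale it is~$\Rel(\alg)$. Both are hypergraph categories, with Frobenius structure given by equality.

Until the end of section~\ref{sec:equations}, $\alg$ is a finite Mal'cev algebra, except where theorem~\ref{thm:algorithm} constructs one.

\section{Words and Forks}
\label{sec:words}
Our first task is to decide how large the generators and the equations need to be.

\begin{definition}[Word]
A \define{word} over a sorted set~$S$ is a map~$S \to A$. For a family~$v = (v_i)_{i \in I}$ of words, $\gen{v} \leq \alg^I$ is the subuniverse generated by the tuples~$(v_i(s))_{i \in I}$ for~$s \in S$. We write~$F(S)$ for~$\gen{v}$ when~$v$ lists all words over~$S$.
\end{definition}
The algebra~$F(S)$ is the usual free algebra, so every map from~$S$ to a subpower extends to a homomorphism on~$F(S)$. The projection of~$\gen{v}$ to a subfamily~$v'$ is~$\gen{v'}$. Pulling words back along a surjection does not change~$\gen{v}$.

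We will need to enlarge~$S$ by splitting each element into several copies, while keeping track of the original words.
\begin{definition}[Frame]
A \define{frame}~$(S,u,\theta)$ consists of a linearly ordered sorted set~$S$, a partial congruence~$\theta$, and a word~$u$ over~$S$ with values in the domain of~$\theta$. We put
\begin{equation*}
S_\theta = \{ (s,a) \mid (u(s),a) \in \theta \}
\end{equation*}
with projections~$p : S_\theta \to S$ and~$q : S_\theta \to A$. The \define{words of the frame} are the words over~$S_\theta$, and their \define{length} is~$|S|$. A word is \define{old} if it factors through~$p$. The \define{profile} of a word~$w$ is the string whose letter at position~$s$ is the pair~$(u(s), w(s,-))$.
\end{definition}
For each~$\theta$, profiles are strings over an alphabet with at most~$L = |A|^{|A|+1}$ letters, on which we fix a linear order. Every such string determines a frame and a word. We order the words of a frame in three groups: first the old words, then~$q$ unless it is old, and then the remaining words. Within each group we order profiles lexicographically.

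\begin{definition}[Ancestor]
A \define{contraction} is a surjection~$\pi : S \to S_0$ of linearly ordered sets such that~$\min \pi^{-1}(s)$ increases with~$s$. If the profile of~$w$ is constant on the fibres of~$\pi$, then it descends to the profile of a word~$w_0$ in a frame~$(S_0,u_0,\theta)$. We call~$w_0$ an \define{ancestor} of~$w$.
\end{definition}
In this situation pullback gives an injection~$\pi^*$ from the words of the smaller frame to those of the larger one, with~$\pi^* w_0 = w$. It preserves the three groups, the order and the subuniverses~$\gen{v}$. Contractions compose, so ancestors of ancestors are ancestors.

\begin{definition}[Fork]
The set~$\Phi(w)$ of \define{forks} of a word~$w$ consists of the pairs~$(t(w),t'(w))$, where~$t,t' \in F(S_\theta)$ have the same sort and agree on all words below~$w$.
\end{definition}
Restriction along~$\pi^*$ maps the larger free algebra onto the smaller one. Hence~$\Phi(w) \subseteq \Phi(w_0)$ for every ancestor~$w_0$ of~$w$.

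\begin{definition}[Adequacy]
An integer~$n \geq 1$ is \define{adequate up to}~$N$ if every word of length at most~$N$, in every frame, has an ancestor of length at most~$n$ with the same forks. It is \define{adequate} if this holds for all~$N$.
\end{definition}
\begin{proposition}
\label{prop:adequate}
An adequate integer exists.
\end{proposition}

From an integer~$n \geq 1$ we derive three further constants:
\begin{equation*}
r = |A|^{|A|n}+1, \quad N = nL^{r+2}, \quad \ell = |A|^{|A|N}+r+1
\end{equation*}
Our boxes will be the subuniverses of~$\alg^j$ for~$0 \leq j \leq r$. They include the equality relation~$\Delta$. A \define{structure} is a set with a relation for each box, so a network can be regarded as a finite structure.

For each sort~$c$, the boxes make~$A_c$ into a structure~$\str_c$. A \define{solution} of sort~$c$ of a network is a homomorphism from it to~$\str_c$. The solutions form a subuniverse, whose projection to the interface is the \define{denotation} of the network.

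The words over~$S$ form a structure~$\str^S$, in which~$R(v)$ holds when~$\gen{v} \subseteq R$. It is the product of the structures~$\str_c$, with one factor for each element of~$S$. Any set of words is regarded as a network with the induced atoms, including the nullary ones.

\begin{proposition}
\label{prop:segments}
Suppose that~$n$ is adequate up to~$|S|$. If~$I$ is an initial segment of the words of a frame~$(S,u,\theta)$, then the set of solutions of~$I$ is~$\gen{I}$. In particular, the set of solutions of~$\str^S$ is~$F(S)$.
\end{proposition}

\section{The Calculus}
\label{sec:calculus}
The equations of our calculus say that a small diagram may be replaced by a larger one that imposes no further conditions.

\begin{definition}[Implication]
An \define{implication}~$G \Rightarrow H$ is a network~$H$ without repeated atoms, together with a subnetwork~$G$. It \define{holds} in a structure~$M$ if every homomorphism~$G \to M$ extends to~$H$. It is \define{valid} if it holds in every~$\str_c$. The theory~$\thy$ consists of the valid implications in which~$H$ has at most~$\ell$ nodes.
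\end{definition}
Up to isomorphism, $\thy$ is finite.

\begin{definition}[The Calculus]
The \define{calculus} for~$n$ is generated by the boxes and a special commutative Frobenius algebra. It has the following further equations:
\begin{itemize}
\item[(E1)] The box~$\Delta$ equals the cap, which identifies its two inputs.
\item[(E2)] Two copies of a box on the same inputs equal one copy.
\item[(E3)] For each implication~$G \Rightarrow H$ in~$\thy$, the networks~$G$ and~$H$ are equal, with the nodes of~$G$ as interface.
\end{itemize}
\end{definition}
All of these equations are true in~$\Rel(\alg)$. Our main result is that nothing is missing.

\begin{theorem}
\label{thm:main}
For every finite Mal'cev algebra~$\alg$, the PROP~$\Rel(\alg)$ is finitely presented. The calculus for any adequate~$n$ is a presentation.
\end{theorem}
The order enrichment is captured as well, since~$R \subseteq R'$ is equivalent to the equation~$R \cap R' = R$.

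\begin{example}
For every finite group~$G$, finitely many generators and equations axiomatize the subgroups of the powers of~$G$. The same is true for cosets together with the empty relation, by taking~$xy^{-1}z$ as the only operation.
\end{example}
\begin{example}
Bryant constructed a finite group with a distinguished element whose identities have no finite basis~\cite{Bryant}. The equations between its relations do have a finite basis.
\end{example}

Models are often specified by relations rather than operations. A \define{polymorphism} of a set~$\Gamma$ of relations is an operation, possibly nullary, that preserves all of them. By the Galois correspondence of~\cite{Geiger, BKKR}, on a finite set the relations denoted by networks over~$\Gamma$ are exactly the subuniverses of powers of the algebra of polymorphisms. We call the resulting PROP the \define{hypergraph category generated by}~$\Gamma$.

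\begin{theorem}
\label{thm:algorithm}
There is an algorithm which, given a finite set~$\Gamma$ of relations on a finite nonempty set that has a Mal'cev polymorphism, outputs a finite presentation of the hypergraph category generated by~$\Gamma$.
\end{theorem}
The algorithm is possible because completeness only requires adequacy up to~$N$, which is a finite condition. In the next two sections we therefore assume only that~$n$ is adequate up to~$N$.

\section{Models}
\label{sec:models}
Let~$M$ be a structure, possibly infinite, in which all implications of~$\thy$ hold. We aim to show that all valid implications hold in~$M$, whatever their size. By~$\thy$, the relation~$\Delta$ is an equivalence relation on~$M$ respected by all the boxes. Factoring it out does not change which implications hold, so we assume that it is equality.

The first step shows that~$M$ contains large configurations, although its axioms only speak of small ones.
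\begin{proposition}[Extension]
\label{prop:extension}
Let~$(S,u,\theta)$ be a frame in which~$u(S)$ meets every class of~$\theta$. Let~$f : \str^S \to M$ be a homomorphism, and let~$y \in M$ satisfy~$\theta(f(u),y)$. Then there is a homomorphism~$f' : \str^{S_\theta} \to M$ such that~$f'(q) = y$, and~$f'(v \circ p) = f(v)$ for all words~$v$ over~$S$.
\end{proposition}

These homomorphisms might send unrelated words to related elements. The second step prevents this, by making each extension as small as possible. Call a subpower \define{projective} if it is a retract of some~$F(S)$.

\begin{definition}[Chart]
A \define{chart} consists of a projective subpower~$P$ and a homomorphism of structures~$f : \str^P \to M$. It \define{covers} the elements~$f(v)$, where~$v : P \to \alg$ is a homomorphism of algebras. It is \define{faithful} if, for every box~$R$ and every tuple~$v$ of homomorphisms~$P \to \alg$,
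\begin{equation*}
R(f(v)) \text{ holds in } M \quad\text{implies}\quad v(P) \subseteq R
\end{equation*}
\end{definition}
A faithful chart identifies the elements it covers with the dual structure~$\operatorname{Hom}(P,\alg)$.

\begin{proposition}[Charts]
\label{prop:charts}
Every finite subset of~$M$ is covered by a faithful chart.
\end{proposition}
\begin{theorem}
\label{thm:models}
Every valid implication holds in every model of~$\thy$.
\end{theorem}

\section{From Implications to Equations}
\label{sec:equations}
Theorem~\ref{thm:models} lets us grow a network until it contains an image of any of its consequences. To prove an equation we must also remove what we have grown. This is a second use of the Mal'cev term.

\begin{proposition}[Folding]
\label{prop:folding}
If~$G \Rightarrow H$ is a valid implication of any size, then the calculus proves~$G = H$, with the nodes of~$G$ as interface.
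\end{proposition}
\begin{theorem}[Completeness]
\label{thm:complete}
Suppose that~$n$ is adequate up to~$N$. Any two networks with the same denotation are equal in the calculus.
\end{theorem}

\section{Changing Topos and Truth Values}
\label{sec:changing}
Two further parameters of~\cite{MG} can be absorbed into the sorts. We begin with the ambient topos.
\begin{theorem}
\label{thm:presheaf}
Let~$\mathcal{C}$ be a finite nonempty category. Let~$\alg$ be an algebra with a Mal'cev term in the topos~$[\mathcal{C}^{op},\Set]$, with a finite nonempty set of sections at each object. The algebraic relations between powers of~$\alg$, with truth values in the subobject classifier, form a finitely presented PROP.
\end{theorem}
A finite locale is a finite distributive lattice, regarded as a quantale with~$\otimes = \wedge$.
\begin{theorem}
\label{thm:locale}
Let~$\alg$ be a finite one-sorted Mal'cev algebra, and let~$Q$ be a finite locale with at least two elements. Then~$\Rel(\alg,Q)$ is finitely presented.
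\end{theorem}
\begin{example}
Taking~$Q$ to be a finite chain gives a finite complete calculus for fuzzy subgroups of the powers of any finite group.
\end{example}

\section{Necessity of the Hypotheses}
\label{sec:necessity}
All algebras in this section have one sort. We first isolate the obstruction in the third example of the introduction.

\begin{proposition}
\label{prop:graph}
Let~$T$ be a reflexive and symmetric relation on a finite set, and suppose that~$T$ is not transitive. Suppose also that each connected component contains an element related to all of that component. Then the hypergraph category generated by~$T$ is not finitely presented.
\end{proposition}
\begin{example}
The relation~$|x-y| \leq 1$ on~$\{0,1,2\}$ satisfies these conditions. Its polymorphisms include minimum, maximum and the median, so none of these operations can replace the Mal'cev term.
\end{example}

A commutative quantale is \define{affine} if~$a \otimes b \leq a$ for all~$a$ and~$b$, or equivalently if its unit is the top element~\cite{MG}. An affine quantale is a locale precisely when all its elements are idempotent. Otherwise, even the richest algebraic structure does not help.
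\begin{proposition}
\label{prop:quantale}
Let~$Q$ be a finite commutative affine quantale that is not a locale. Let~$\alg$ be a finite set with at least two elements, equipped with all finitary operations, including the constants. Then~$\Rel(\alg,Q)$ is not finitely generated.
\end{proposition}
\begin{example}
This applies to the truncation~$\{0,1,\infty\}$ of the Lawvere quantale, in which~$1+1 = \infty$.
\end{example}

We can now say exactly which choices of these two parameters guarantee a calculus. An \define{expansion} of an algebra is obtained by adding operations. Recall that a variety is locally finite if its finitely generated algebras are finite.
\begin{theorem}
\label{thm:dichotomy}
Let~$\mathcal{V}$ be a nontrivial locally finite variety, and let~$Q$ be a finite commutative affine quantale with at least two elements. The following are equivalent:
\begin{itemize}
\item $\Rel(\alg,Q)$ is finitely presented for every expansion~$\alg$ of a finite algebra in~$\mathcal{V}$.
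\item $\mathcal{V}$ has a Mal'cev term and~$Q$ is a locale.
\end{itemize}
\end{theorem}
\begin{remark}
The theorem concerns guarantees that are uniform in the algebra. It does not say that an individual algebra without a Mal'cev term must lack a finite calculus.
\end{remark}

\section{Conclusion}
We have determined when the construction of algebraic relations from finite data, with affine truth values, is guaranteed to come with a finite complete graphical calculus:
\begin{itemize}
\item The algebraic structure must include a Mal'cev term.
\item The truth values must form a locale.
\end{itemize}
For ordinary relations the calculus can be computed from generating relations, and the existence theorem extends to presheaf toposes over finite categories.

The presentations we construct are enormous, and we make no claim about the length of derivations. It would be useful to find small presentations for particular non-abelian groups, now that they are known to exist. We have not treated quantales that are not affine, the span construction of~\cite{MG}, or infinite algebras such as convex sets. We also do not know whether it is decidable if an arbitrary finite set of relations generates a finitely presented hypergraph category.

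\appendix
We prove the results in order of logical dependence. We begin with a standard property of Mal'cev algebras.

\begin{lemma}
\label{lem:fibres}
Let~$B$ be a subpower and~$X \leq B \times \alg$. The nonempty fibres~$X(x) = \{a \mid (x,a) \in X\}$ are the classes of a partial congruence~$\theta_X$.
\end{lemma}
\begin{proof}
The pairs lying in a common fibre form a subuniverse. Suppose that~$a \in X(x) \cap X(x')$ and~$b \in X(x')$. Applying~$m$ to~$(x,a)$, $(x',a)$ and~$(x',b)$ gives~$b \in X(x)$. So any two fibres are equal or disjoint.
\end{proof}

\subsection{Words and forks}
\begin{proof}[Proof of proposition~\ref{prop:adequate}]
Fix~$\theta$. Encode a profile by pairing each letter with the set of letters occurring before it, and appending an end marker that records the set of all its letters. Higman's lemma~\cite{Higman} says that every infinite sequence of strings over a finite alphabet has a member that is a subsequence of a later member.

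Suppose that the code of~$w_0$ is a subsequence of the code of~$w$, through an increasing map~$h$. Then the two profiles have the same letters, and~$h$ sends first occurrences to first occurrences. Put~$\pi(h(i)) = i$, and send every other position to the first occurrence of its letter in the profile of~$w_0$. The least element of~$\pi^{-1}(i)$ is~$h(i)$, so~$\pi$ is a contraction and~$w_0$ is an ancestor of~$w$.

Consequently every set of profiles has finitely many minimal elements in the ancestor order. Apply this to the set of profiles with a given set of forks. There are finitely many choices of~$\theta$ and of the set of forks, so we can take~$n$ to bound the lengths of all these minimal elements.
\end{proof}

\begin{lemma}
\label{lem:parents}
Let~$w_0$ be an ancestor of~$w$ through~$\pi$, with~$\Phi(w_0) = \Phi(w)$. Put~$Y = \pi^*\{v \mid v < w_0\}$ and~$Z = \{v \mid v < w\}$. If~$z \in \gen{Z}$ and~$(z|_Y,a) \in \gen{Y,w}$, then~$(z,a) \in \gen{Z,w}$.
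\end{lemma}
\begin{proof}
Choose~$t,t' \in F(S_\theta)$ extending~$z$ and~$(z|_Y,a)$ respectively. Their restrictions along~$\pi^*$ agree below~$w_0$, so~$(t(w),a) \in \Phi(w_0) = \Phi(w)$. Hence there are~$t_1,t_2 \in F(S_\theta)$ that agree on~$Z$, with~$t_1(w) = t(w)$ and~$t_2(w) = a$. The element~$m(t,t_1,t_2)$ restricts to~$(z,a)$.
\end{proof}
If~$w_0$ has length at most~$n$, then its frame has fewer than~$r$ words. In that case~$\gen{Y,w}$ is a box.

\begin{proof}[Proof of proposition~\ref{prop:segments}]
Every element of~$\gen{I}$ is a solution. For the converse we use induction on~$I$. If~$I$ is empty, then~$\gen{I}$ is one of its nullary atoms. Otherwise let~$w$ be the last word of~$I$, and let~$Z$ be the rest. Choose an ancestor of~$w$ of length at most~$n$ with the same forks, and let~$Y$ be as in lemma~\ref{lem:parents}. A solution of~$I$ restricts to an element of~$\gen{Z}$, and satisfies the atom~$\gen{Y,w}(Y,w)$. By the lemma it lies in~$\gen{I}$.

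For the last claim take~$\theta = \Delta$ and any~$u$, so that~$S_\theta$ can be identified with~$S$.
\end{proof}

\subsection{Models}
Below, ``by~$\thy$'' means that we use a valid implication with at most~$\ell$ nodes.

\begin{proof}[Proof of proposition~\ref{prop:extension}]
We define~$f'$ on the words in increasing order, keeping it a homomorphism. When adding a word~$w$, it suffices to check
\begin{equation}
\label{eq:goal}
\gen{V,w}(f'(V),f'(w))
\end{equation}
for every set~$V$ of fewer than~$r$ earlier words. Every other new atom follows from one of these by~$\thy$.

\emph{Old words.} Put~$f'(v \circ p) = f(v)$. This is a homomorphism because~$p$ is surjective.

\emph{The word~$q$.} If~$q$ is old, then every class of~$\theta$ is a singleton. So~$q = u \circ p$, and~$y = f(u)$ by~$\thy$. Otherwise put~$f'(q) = y$. Let~$V$ be a set of fewer than~$r$ words over~$S$, and let~$X = \gen{V \circ p, q}$. We claim that
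\begin{equation*}
(b,a') \in \gen{V,u} \text{ and } (a',a) \in \theta \quad\text{imply}\quad (b,a) \in X
\end{equation*}
The generators of~$\gen{V,u}$ lie in~$X$, so~$a' \in X(b)$. Choose~$s$ with~$u(s)$ in the class of~$a'$. Both~$a$ and~$a'$ lie in the fibre~$X(V(s))$, so~$a \in X(b)$ by lemma~\ref{lem:fibres}. This proves the claim, and~\eqref{eq:goal} follows by~$\thy$.

\emph{A remaining word~$w$.} Identifying positions with equal letters gives an ancestor of length at most~$L \leq N$. By adequacy, $w$ therefore has ancestors of length at most~$n$. Among these choose~$w_0$, through~$\pi : S \to S_0$, with~$\Phi(w_0)$ minimal under inclusion. Put~$Y = \pi^*\{v \mid v < w_0\}$. The atom~$\gen{Y}(f'(Y))$ holds in~$M$, and~$\gen{Y}$ is a projection of~$\gen{Y,w}$. So by~$\thy$ we can choose~$f'(w)$ with
\begin{equation}
\label{eq:choice}
\gen{Y,w}(f'(Y),f'(w))
\end{equation}

Now let~$V$ be a set of fewer than~$r$ earlier words. Identify two positions of~$S$ when they have the same image under~$\pi$ and the same letter in the profile of each word of~$V$. Ordering the classes by their least elements gives a contraction~$\pi_1 : S \to S_1$, with~$|S_1| \leq nL^r \leq N$. The map~$\pi$ factors as~$\pi_1$ followed by a contraction. Let~$w_1$ be the ancestor of~$w$ through~$\pi_1$, so that~$w_0$ is an ancestor of~$w_1$.

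By adequacy, $w_1$ has an ancestor~$w_0'$ of length at most~$n$ with
\begin{equation*}
\Phi(w_0') = \Phi(w_1) \subseteq \Phi(w_0)
\end{equation*}
As~$w_0'$ is also an ancestor of~$w$, minimality gives~$\Phi(w_1) = \Phi(w_0)$.

Identify the words of the frame on~$S_1$ with their pullbacks, and let~$Z$ consist of those below~$w_1$. Then~$Z$ contains~$Y$ and~$V$, and~$f'$ is already a homomorphism on~$Z$. We apply proposition~\ref{prop:segments} and lemma~\ref{lem:parents} in the frame on~$S_1$. They show that any solution of~$Z$ together with the atom~$\gen{Y,w}(Y,w)$ lies in~$\gen{Z,w}$, and so satisfies~$\gen{V,w}(V,w)$. This is a valid implication with at most~$|A|^{|A|N}$ nodes. Thus~\eqref{eq:goal} follows from~\eqref{eq:choice} by~$\thy$.
\end{proof}

\begin{lemma}
\label{lem:transfer}
Let~$f : \str^S \to M$ be a homomorphism. Let~$v$ and~$v'$ be tuples of at most~$r$ and at most two words respectively, and let~$R$ and~$R'$ be boxes. Suppose that every~$(a,a') \in \gen{v,v'}$ with~$a \in R$ has~$a' \in R'$. Then~$R(f(v))$ implies~$R'(f(v'))$.
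\end{lemma}
\begin{proof}
The words~$v,v'$ are pulled back from a quotient~$S_1$ of~$S$ with~$|S_1| \leq |A|^{r+2} \leq N$. The map~$f$ restricts to a homomorphism~$\str^{S_1} \to M$. By proposition~\ref{prop:segments}, every solution of~$\str^{S_1}$ restricts to an element of~$\gen{v,v'}$. Hence~$\str^{S_1}$ together with~$R(v)$ implies~$R'(v')$, and this implication belongs to~$\thy$.
\end{proof}

\begin{lemma}
\label{lem:cover}
For every subpower~$X$ there is a projective subpower~$P$ and a surjective homomorphism~$\varepsilon : P \to X$ such that no proper subuniverse of~$P$ maps onto~$X$.
\end{lemma}
\begin{proof}
Let~$\varepsilon : F(X) \to X$ be the canonical surjection, and let~$P \leq F(X)$ be minimal with~$\varepsilon(P) = X$. By freeness there is a homomorphism~$g : F(X) \to P$ with~$\varepsilon g = \varepsilon$. Minimality gives~$g(P) = P$. Since~$P$ is finite, $g|_P$ is an automorphism, and~$(g|_P)^{-1}g$ is a retraction onto~$P$.
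\end{proof}

For a homomorphism~$u : P \to \alg$ and a partial congruence~$\theta$, write
\begin{equation*}
X(u,\theta) = \{ (x,a) \in P \times A \mid (u(x),a) \in \theta \}
\end{equation*}
The next lemma shows that binary relations suffice to detect proper subuniverses of a projective algebra.

\begin{lemma}
\label{lem:binary}
Let~$P$ be a projective subpower.
\begin{enumerate}
\item If~$X \leq P \times \alg$ projects onto~$P$, then~$X = X(u,\theta_X)$ for some homomorphism~$u : P \to \alg$, and~$u(P)$ meets every class of~$\theta_X$.
\item If~$P_0$ is a proper subuniverse of~$P$, then there are homomorphisms~$u_1,u_2 : P \to \alg$ and a binary box~$R$ with
\begin{equation*}
P_0 \subseteq (u_1,u_2)^{-1}(R) \neq P
\end{equation*}
\end{enumerate}
\end{lemma}
\begin{proof}
For the first part, projectivity gives a homomorphic section~$x \mapsto (x,u(x))$ of~$X \to P$. By lemma~\ref{lem:fibres}, the fibre~$X(x)$ is the class of~$u(x)$, and every class is such a fibre.

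For the second part, embed~$P$ in~$\alg^d$ with~$d \geq 1$. Let~$i \geq 0$ be least such that~$P_0$ and~$P$ have different projections to the first~$i$ coordinates. If~$i = 0$, then~$P_0$ misses a sort that occurs in~$P$. In this case take any~$u_1,u_2$, and let~$R$ consist of all pairs whose sort occurs in~$P_0$.

If~$i \geq 1$, let~$X \leq P \times \alg$ consist of the pairs~$(x,a)$ such that~$(x_1,\dots,x_{i-1},a)$ lies in the projection of~$P_0$. By the choice of~$i$, it projects onto~$P$, so~$X = X(u,\theta_X)$ by the first part. The condition~$(x,x_i) \in X$ holds on~$P_0$ but not on all of~$P$. We can therefore take~$u_1 = u$, $u_2(x) = x_i$ and~$R = \theta_X$.
\end{proof}

\begin{proof}[Proof of proposition~\ref{prop:charts}]
We use one construction twice. Let~$X$ be a subpower and~$g : \str^X \to M$ a homomorphism. Take~$\varepsilon : P' \to X$ from lemma~\ref{lem:cover}, choose a set-theoretic section~$\iota$ of~$\varepsilon$, and put~$f'(v) = g(v \circ \iota)$. Then~$(P',f')$ is a chart, and~$f'(h \circ \varepsilon) = g(h)$ for every word~$h$ over~$X$.

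To prove that this chart is faithful, suppose that~$R(f'(v))$ holds for a tuple~$v$ of homomorphisms, and put
\begin{equation*}
X' = \varepsilon(v^{-1}(R)) \leq X
\end{equation*}
By lemma~\ref{lem:cover}, it suffices to show that~$X' = X$. For a tuple of homomorphisms on~$P'$, the generated subuniverse is just the image of~$P'$. So lemma~\ref{lem:transfer} gives the following principle, for any tuple~$h$ of at most two homomorphisms~$X \to \alg$ and any box~$R'$:
\begin{equation}
\label{eq:transfer}
h(X') \subseteq R' \quad\text{implies}\quad R'(g(h))
\end{equation}

\emph{A first faithful chart.} By~$\thy$, there is a least nullary box~$X \leq \alg^0$ that holds in~$M$. The implication from the nullary atom~$X$ to~$\str^X$ is valid, as evaluation at any~$c \in X$ is a solution of sort~$c$. So by~$\thy$ there is a homomorphism~$g : \str^X \to M$, and we apply the construction. Taking~$h$ empty in~\eqref{eq:transfer} shows that~$X'$ holds in~$M$. Hence~$X' = X$.

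\emph{Covering one more element.} Let~$(P,f)$ be a faithful chart and~$y \in M$. Call~$X \leq P \times \alg$ \emph{admissible} if it projects onto~$P$ and can be written as~$X(u,\theta_X)$, with~$u$ a homomorphism and~$\theta_X(f(u),y)$ true in~$M$.

The whole of~$P \times \alg$ is admissible. Its partial congruence contains all pairs whose sort occurs in~$P$, so the required atom follows by~$\thy$ from~$\gen{u}(f(u))$. Let~$X = X(u,\theta)$ be a minimal admissible subuniverse. Ordering~$P$ arbitrarily gives a frame~$(P,u,\theta)$ with~$P_\theta = X$, in which~$u(P)$ meets every class. Proposition~\ref{prop:extension} provides~$g : \str^X \to M$ with
\begin{equation*}
g(v \circ p) = f(v), \qquad g(q) = y
\end{equation*}
We apply the construction to~$g$. Since~$p$ and~$q$ are homomorphisms, the resulting chart covers~$y$ and everything covered by~$(P,f)$. It remains to prove that~$X' = X$.

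Suppose that~$p(X') \neq P$. Choose~$u_1,u_2$ and a binary box~$R'$ for~$P_0 = p(X')$ by lemma~\ref{lem:binary}. Applying~\eqref{eq:transfer} to~$h = (u_1 \circ p, u_2 \circ p)$ gives~$R'(f(u_1),f(u_2))$. This contradicts the faithfulness of~$(P,f)$.

So~$X'$ projects onto~$P$, and~$X' = X(u',\theta_{X'})$ by lemma~\ref{lem:binary}. Applying~\eqref{eq:transfer} to~$h = (u' \circ p, q)$ gives~$\theta_{X'}(f(u'),y)$. Therefore~$X'$ is admissible, and~$X' = X$ by minimality.

The proposition follows by induction on the size of the subset.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:models}]
Let~$G \Rightarrow H$ be valid and let~$h : G \to M$ be a homomorphism. Cover its image by a faithful chart~$(P,f)$. For each node~$x$, choose a homomorphism~$v_x : P \to \alg$ with~$f(v_x) = h(x)$. By faithfulness, $x \mapsto v_x$ is a homomorphism~$G \to \str^P$. Since~$\str^P$ is a product of the structures~$\str_c$, it extends to~$H$ one factor at a time. Composing with~$f$ extends~$h$.
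\end{proof}

\subsection{Equations}
By~(E2) we may ignore repeated atoms. Write~$G \equiv_X H$ if the calculus proves~$G = H$ with the set~$X$ of common nodes as interface. This remains true when~$X$ is made smaller.

A \emph{step} from a network~$K$ chooses an implication~$G \Rightarrow H$ in~$\thy$ and a homomorphism~$G \to K$, and glues~$H$ onto~$K$ using fresh nodes. An \emph{enlargement} of~$K$ is the result of finitely many steps. By~(E2) and~(E3), an enlargement is provably equal to~$K$, with all nodes of~$K$ as interface. Every solution of~$K$ extends to it. The same steps can be carried out in any network containing~$K$.

\begin{lemma}
\label{lem:chase}
\leavevmode
\begin{enumerate}
\item If~$G \Rightarrow H$ is valid, then there is an enlargement~$G'$ of~$G$ and a homomorphism~$H \to G'$ that is the identity on~$G$.
\item If an atom~$\alpha$ on the nodes of~$G$ holds in all solutions of~$G$, then~$G \equiv G \cup \{\alpha\}$, with all nodes as interface.
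\end{enumerate}
\end{lemma}
\begin{proof}
Starting from~$G$, perform a sequence of steps in which every step that becomes available is eventually taken. The union is a model of~$\thy$. By theorem~\ref{thm:models}, the inclusion of~$G$ extends to~$H$, and the image of~$H$ lies in a finite stage. This proves the first part.

For the second part, take an enlargement~$G'$ containing~$\alpha$. The same steps lead from both~$G$ and~$G \cup \{\alpha\}$ to~$G'$.
\end{proof}

\begin{proof}[Proof of proposition~\ref{prop:folding}]
List the nodes of~$H$ outside~$G$ as~$y_1,\dots,y_d$. Let~$X_j$ consist of the nodes of~$G$ and~$y_1,\dots,y_j$, and let~$R_j$ be the projection to~$X_j$ of the solutions of~$H$. For~$j \geq 1$, lemma~\ref{lem:fibres} says that the fibres of~$R_j$ over~$R_{j-1}$ are the classes of a partial congruence~$\theta_j$.

We construct networks~$K_0,\dots,K_d$, where~$K_j$ shares exactly the nodes~$X_j$ with~$H$, such that:
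\begin{itemize}
\item[(i)] $K_j$ is an enlargement of~$G$.
\item[(ii)] The solutions of~$K_j$ project onto exactly~$R_j$.
\item[(iii)] $H \equiv_{X_d} H \cup K_j$.
\end{itemize}
Take~$K_0 = G$, for which~(ii) is the validity of the implication.

Suppose that~$K_{j-1}$ is given. Glue onto it a fresh copy of~$H$ along~$X_{j-1}$, and add the atom~$\theta_j(\hat y,\hat y)$ on the copy~$\hat y$ of~$y_j$. By~(ii), every solution of~$K_{j-1}$ extends to this network. Lemma~\ref{lem:chase} maps it into an enlargement~$K'$ of~$K_{j-1}$, whose new nodes we choose outside~$H$. Let~$z$ be the image of~$\hat y$. In every solution of~$K'$, the values of~$X_{j-1}$ and~$z$ form a tuple in~$R_j$.

Let~$K_j$ be~$K'$ with the new node~$y_j$ and the atom~$\theta_j(z,y_j)$. This is a step, as~$K'$ contains~$\theta_j(z,z)$, so~(i) holds. Given a solution of~$K'$, the permitted values of~$y_j$ form the class of the value of~$z$. This class is the fibre of~$R_j$ over the values of~$X_{j-1}$, which gives~(ii).

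In any solution of~$H \cup K'$, the values of~$z$ and~$y_j$ lie in the same fibre of~$R_j$. So~$\theta_j(z,y_j)$ can be added by lemma~\ref{lem:chase}, and
\begin{equation*}
H \equiv_{X_d} H \cup K_{j-1} \equiv_{X_d} H \cup K' \equiv_{X_d} H \cup K_j
\end{equation*}
This proves~(iii).

Finally, by~(ii) every atom of~$H$ holds in all solutions of~$K_d$. Lemma~\ref{lem:chase} and~(i) then give
\begin{equation*}
H \equiv_{X_d} H \cup K_d \equiv_{X_d} K_d \equiv_{X_0} G \qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:complete}]
Let~$G$ and~$H$ have the same denotation. Using~(E1), we may assume that neither interface repeats a node. Name the nodes so that~$G$ and~$H$ share exactly their interface~$X$. Both~$G \Rightarrow G \cup H$ and~$H \Rightarrow G \cup H$ are valid. By proposition~\ref{prop:folding},
\begin{equation*}
G \equiv_X G \cup H \equiv_X H \qedhere
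\end{equation*}
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:main}]
Choose an adequate~$n$ by proposition~\ref{prop:adequate}. The calculus is finite, and denotation is a morphism of PROPs from it to~$\Rel(\alg)$. This morphism is faithful by theorem~\ref{thm:complete}.

To see that it is full, let~$R \leq \alg^j$. Consider the network~$\str^R$, with the~$j$ coordinate projections as interface. By proposition~\ref{prop:segments}, its denotation is the subuniverse generated by~$R$, which is~$R$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:algorithm}]
Let~$\alg$ be the algebra of polymorphisms of~$\Gamma$. For each finite~$S$ we can compute~$F(S)$, which is the set of all~$S$-ary polymorphisms. So we can compute~$\gen{v}$, list the subuniverses of any given arity, and compute forks.

Search for an~$n$ that is adequate up to its associated constant~$N$, and for which~$r$ bounds the arities in~$\Gamma$. Each test is finite, and all large~$n$ pass by proposition~\ref{prop:adequate}. Output the calculus for~$n$, which is computable since validity of an implication is a finite check. Its boxes include~$\Gamma$, so it generates~$\Rel(\alg)$. It is complete by theorem~\ref{thm:complete}.
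\end{proof}

\subsection{Changing topos and truth values}
\begin{proof}[Proof of theorem~\ref{thm:presheaf}]
Take the objects of~$\mathcal{C}$ as sorts. As operations take those of~$\alg$ at each object, together with all restriction maps. This gives a finite Mal'cev algebra. The subuniverses of its powers are the subpresheaves closed under the operations, which are the algebraic relations in question. Products and relational composites of presheaves are computed objectwise, so theorem~\ref{thm:main} applies.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:locale}]
Take the join-irreducible elements of~$Q$ as sorts, with a copy of~$\alg$ in each sort. Whenever~$i \leq j$, add the identity function from sort~$j$ to sort~$i$ as an operation. Call the resulting Mal'cev algebra~$\alg'$.

Send a~$Q$-valued relation~$R$ to its family of cuts
\begin{equation*}
R_j = \{ a \mid j \leq R(a) \}
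\end{equation*}
By Birkhoff's representation of finite distributive lattices, this is a bijection onto the families with~$R_j \subseteq R_i$ for~$i \leq j$. The relation~$R$ is algebraic exactly when every cut is a subuniverse. Each map~$a \mapsto [\,j \leq a\,]$ from~$Q$ to the Boolean quantale preserves finite meets and all joins, so taking cuts preserves composition and tensor. Thus~$\Rel(\alg,Q) \cong \Rel(\alg')$, and theorem~\ref{thm:main} applies.
\end{proof}

\subsection{Necessity}
\begin{proof}[Proof of proposition~\ref{prop:graph}]
Choose~$a,b,c$ with~$T(a,b)$ and~$T(b,c)$ but not~$T(a,c)$. If the category were finitely presented, it would have a finite presentation on~$T$ and the Frobenius generators. Choose~$d \geq 2$ greater than the length of the interface of each of its equations.

Let~$M$ be the reflexive graph on~$\{\pm 1,\dots,\pm d\}$ in which the only non-adjacent pairs are~$\{i,-i\}$. Any set of fewer than~$d$ vertices has a common neighbour. We claim that all equations of the presentation hold when~$T$ is interpreted as adjacency in~$M$.

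Let~$G$ and~$H$ be the two sides of such an equation, with interfaces~$(x_i)$ and~$(y_i)$. If~$y_i = y_j$, then~$x_i = x_j$. Otherwise, sending~$x_i$ to~$a$ and all other nodes to~$b$ would distinguish the denotations. If~$y_i$ and~$y_j$ are joined by an atom, then~$x_i$ and~$x_j$ are equal or joined by an atom, in some order. Otherwise, sending them to~$a$ and~$c$, and all other nodes to~$b$, would distinguish the denotations.

Given a homomorphism~$h : G \to M$, we can therefore define a homomorphism~$H \to M$ as follows. Send~$y_i$ to~$h(x_i)$, and send all other nodes to a common neighbour of the~$h(x_i)$. The claim follows by symmetry. Hence every derivable equation holds in~$M$.

Now consider the networks with interface~$x_1,\dots,x_{2d}$ given by
\begin{gather*}
\exists z.\ \bigwedge_i T(x_i,z) \\
\exists z, y_1,\dots,y_{2d}.\ \bigwedge_i \big( T(x_i,y_i) \wedge T(y_i,z) \big)
\end{gather*}
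For the original relation, both say that the~$x_i$ lie in one component. In~$M$, the list of all vertices satisfies the second but not the first. So this true equation is not derivable.
\end{proof}

\begin{proof}[Proof of proposition~\ref{prop:quantale}]
The subuniverses of powers of~$\alg$ are exactly the sets defined by equalities between coordinates. Choose~$a \in Q$ with~$a \not\leq a \otimes a$. Define~$R : A^n \times A^n \to Q$ by
\begin{equation*}
R(x,y) = \begin{cases} k & \text{if } x = y \\ a & \text{otherwise} \end{cases}
\end{equation*}
This is algebraic, because the diagonal is a subuniverse and~$Q$ is affine.

Suppose that the PROP has finitely many generators, of total arity at most~$d$, and take~$n > d|Q|^2$. Then~$R$ is denoted by a network in these generators. The \emph{weight} of a labelling of its nodes by elements of~$A$ is the product of the values of its atoms. The value of~$R$ is the join of the weights of the labellings with the given interface values.

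Choose a tuple~$v^0 = (x,y)$ with~$x_i \neq y_i$ for all~$i$. For~$1 \leq t \leq n$, choose~$v^t = (x,x)$ with~$x_t \neq x_i$ for all~$i \neq t$. Any two of the~$2n$ interface positions are separated by some~$v^t$. The product of the values~$R(v^t)$ is~$a$. By distributivity, there are labellings~$\lambda^0,\dots,\lambda^n$ extending these tuples, such that the product~$b$ of their weights satisfies~$b \not\leq a \otimes a$.

The product~$b$ has one factor for each atom and each~$t$. Call an element of~$Q$ \emph{frequent} if it occurs at least~$|Q|$ times among these factors. Let~$e$ be the product of the~$|Q|$-th powers of the frequent elements. Powers in~$Q$ decrease, so they have stabilized by this exponent. Thus~$e$ is idempotent, $b \leq e$, and~$e$ lies below every frequent element. Call an atom \emph{exceptional} if one of its factors is not frequent. There are fewer than~$|Q|^2$ exceptional atoms.

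For any other atom, the tuples at which its value is at least~$e$ form a subuniverse, since~$e$ is idempotent. This subuniverse is defined by equalities, and every~$\lambda^t$ satisfies them. After imposing all these equalities on the nodes, the interface therefore still occupies~$2n$ distinct classes. Next identify all inputs of each exceptional atom. This takes fewer than~$d|Q|^2 < n$ further identifications, so for some~$i$ the positions~$x_i$ and~$y_i$ remain in different classes.

Choose a labelling that is constant on classes and separates these two positions. Each exceptional atom has value~$k$, because constants are operations, and every other atom has value at least~$e$. So~$e \leq R(x,y) = a$. This gives
\begin{equation*}
b \leq e = e \otimes e \leq a \otimes a
\end{equation*}
which is a contradiction.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:dichotomy}]
The second condition implies the first by theorem~\ref{thm:locale}. If~$Q$ is not a locale, expand a nontrivial finite algebra of~$\mathcal{V}$ by all operations, and apply proposition~\ref{prop:quantale}.

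Suppose finally that~$Q$ is a locale and~$\mathcal{V}$ has no Mal'cev term. We use the construction behind Chajda's characterization of Mal'cev varieties by tolerances~\cite{Chajda}. Let~$B$ be the free algebra of~$\mathcal{V}$ on~$x,y,z$, which is finite. Let~$T \leq B^2$ be generated by
\begin{equation*}
(x,x),\ (y,y),\ (z,z),\ (x,y),\ (y,x),\ (y,z),\ (z,y)
\end{equation*}
It is reflexive and symmetric. If it contained~$(x,z)$, there would be a term~$t$ satisfying
\begin{equation*}
t(x,y,z,x,y,y,z) = x, \qquad t(x,y,z,y,x,z,y) = z
\end{equation*}
Then~$m(a,b,c) = t(a,b,c,a,b,c,b)$ would be a Mal'cev term. So~$T$ is not transitive.

Let~$\rho$ be the endomorphism of~$B$ sending all three generators to~$y$. Checking on generators shows that~$T(b,\rho(b))$ holds for all~$b$, and that~$T(b,b')$ implies~$\rho(b) = \rho(b')$. Hence~$\rho(b)$ is related to the whole component of~$b$. Let~$\alg$ be the expansion of~$B$ by all polymorphisms of~$T$. Then~$\Rel(\alg)$ is the hypergraph category generated by~$T$, and by proposition~\ref{prop:graph} it is not finitely presented.

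The Boolean quantale is a retract of~$Q$, through the inclusion of the bottom and top elements and the cut at any join-irreducible element. Composing relations with these quantale homomorphisms exhibits~$\Rel(\alg)$ as a retract of~$\Rel(\alg,Q)$. Therefore~$\Rel(\alg,Q)$ is not finitely presented.
\end{proof}

\end{document}
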